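\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\td}{\tilde d}

\title{\textbf{A Universal Bulk Law for Frustrated Distance Matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frustrated Distance Matrix (FDM) records the geodesic distances between
$N$ Brownian particles on $S^2$ coupled by quenched random forces. Halperin
found in simulations that its bulk spectrum keeps the form predicted by
Bogomolny, Bohigas, and Schmit (BBS) for independent points, and attributed
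this to self-averaging. We prove self-averaging and identify the whole bulk
distribution. Up to an error that decays as a power of $N$, it is a scale
mixture of one universal law $F$, with scales set by local particle densities
that can be read from the matrix. The theorem holds at fixed disorder, with
couplings of order one, at every positive temperature, from every initial
configuration, and uniformly over times $t\ge N^{-1+\omega}$ for any
$\omega>0$. The exponent $-1$ is optimal. We construct $F$ from the planar
Poisson process, show that it has a density, and prove both BBS power laws
for its distribution function, with their constants. The limiting bulk and
the distribution of the local density determine each other.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

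A Euclidean random matrix (ERM) is obtained by evaluating a fixed kernel on
all pairs from a random set of points~\cite{mpz}. When the kernel is the
distance itself, the spectrum reflects the geometry of the underlying space.
For independent uniform points on a surface, Bogomolny, Bohigas, and
Schmit~\cite{bbs} argued that the eigenvalue density, in units of the
interparticle spacing, decays as $|\lambda|^{-5/3}$ at large $|\lambda|$ and
vanishes linearly at zero. They obtained the first law from a continuum
approximation and the second by counting close pairs.

Halperin~\cite{fdm} let the points move. In his FDM model they are Brownian
particles on $S^2$ with frustrated pair forces, and in simulations they
collapse onto a ring. His main finding is that the BBS form of the spectrum
survives this evolution. He proposes that the bulk always agrees with that of
an ERM on independent samples from the evolving one-particle density, and
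tests the proposal numerically. Here we prove a quenched form of this
statement and determine the distribution that the two matrices share.

\paragraph{Earlier work.}
For independent points in fixed dimension, the eigenvalues of order $N$ are
described by an integral operator~\cite{kg,vp}. Recent work on that end of
the spectrum includes~\cite{cv,sw}. A typical eigenvalue, however, tends to
zero, and the unscaled spectral distribution converges to a point
mass~\cite{jiang}. The closest rigorous result on a nondegenerate bulk is
due to Bordenave~\cite{bordenave}. He proves a limit law at fixed density,
and finds its high-density asymptotics, for compactly supported kernels on
independent uniform points. His moment method does not extend to the distance
kernel, whose limit law turns out to have infinite mean. Halperin's later
paper~\cite{ibbs} uses the BBS predictions for static inference. We know of
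no earlier proof of a nondegenerate bulk limit for distance matrices on a
surface, even with independent points.

For interacting particles, Poisson statistics at the microscopic scale have
been proved for Gibbs measures with weak interactions~\cite{lambert,ppt}.
Limit theorems for Langevin spin glasses~\cite{bg,dlz} use couplings of size
$N^{-1/2}$ and bounded time intervals, and they do not resolve the
interparticle spacing.

\paragraph{Why the dynamics is not a small perturbation.}
The FDM couplings are of order one, so forces can be of order $\sqrt N$.
Noise needs a time $\tau\gg1/N$ to mix neighbouring particles. Removing the
force for that long costs a relative entropy of order $N\tau\gg1$ per
particle. Furthermore, the density is unknown and may concentrate on curves
or points as $N$ grows. We deal with the first difficulty by freezing the
force instead of removing it. We deal with the second by using a shorter time
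window in crowded regions.

\paragraph{Summary of contributions.}
\textbf{(1) A universal law.} We construct the bulk law $F$ of planar
distance matrices and prove the BBS asymptotics at both ends
(Theorem~\ref{thm:F}).
\textbf{(2) The FDM bulk along the trajectory.} The bulk is a scale mixture of
$F$, with no assumption on the particle density (Theorem~\ref{thm:main}).
It therefore agrees with an independent resample (Corollary~\ref{cor:null}).
\textbf{(3) The inverse problem.} The limiting bulk contains exactly the
distribution of the local density (Corollary~\ref{cor:inverse}). This
explains how a ring can contract the bulk without changing its tail exponent.

\paragraph{Outline.}
Section~\ref{sec:setup} defines the model and states the results.
Section~\ref{sec:local} reduces eigenvalue counting to small cells, and
Section~\ref{sec:F} constructs $F$. Section~\ref{sec:dyn} treats the
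dynamics. Section~\ref{sec:proof} completes the proofs.
Sections~\ref{sec:disc} and~\ref{sec:summary} discuss consequences and open
questions.

%======================================================================
\section{Setup and main results}
\label{sec:setup}
%======================================================================

\paragraph{Particle dynamics.}
Let $d(x,y)=\arccos(x\cdot y)$ and $P(x)=I-xx^T$. The unit tangent from $x$
toward $y$ is $\ee(x,y)=P(x)y/|P(x)y|$, and we set $\ee(x,\pm x)=0$. With
unit friction, the dynamics of~\cite{fdm} is
\begin{equation}\label{eq:sde}
dx_i=b_i(X)\,dt+\sqrt{2T}\,P(x_i)\circ dW_i,\qquad
b_i(X)=\sum_j\Phi_{ij}\,\ee(x_i,x_j).
\end{equation}
Here $X=(x_1,\dots,x_N)$, $T>0$, and the $W_i$ are independent Brownian
motions in $\mathbb R^3$ with respect to a filtration $(\mathcal F_t)$. The
drift is bounded, so Girsanov's theorem gives a weak solution, unique in law.
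We treat $\Phi$ as deterministic and assume only that
\begin{equation}\label{eq:H}
\|\Phi\|_{\rm op}\le\Gamma\sqrt N,\qquad
\max_{i,j}|\Phi_{ij}|\le\Gamma N^{1/4}.
\end{equation}
The symmetric Gaussian couplings of~\cite{fdm}, of variance $\sigma^2$,
satisfy~\eqref{eq:H} with $\Gamma=3\sigma$ outside an event of probability
$O(e^{-\sqrt N})$. The initial configuration is arbitrary and may depend on
$\Phi$.

\paragraph{Distance matrix and local density.}
The FDM is $M_{ij}(t)=d(x_i(t),x_j(t))$. For any finite configuration $Y$, on
the sphere or in the plane, define
\[
\cN(Y,\lambda)=\#\{\text{eigenvalues of minus the distance matrix of $Y$
that are }\le\lambda\}.
\]
These distance matrices have at most one positive eigenvalue, so up to an
error of one, $\cN$ counts eigenvalues of modulus at most $\lambda$.

Let $\td=\min(d,\pi-d)$ be the distance on the projective plane
$\RP=S^2/\{\pm1\}$. Given $k\ge1$, let $\ell_i(t)$ be the $k$th smallest of
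the numbers $\min(M_{ij}(t),\pi-M_{ij}(t))$, $j\ne i$. The usual
nearest-neighbour estimate of the number density on $\RP$ at particle $i$ is
\[
\hat\rho_i(t)=\frac{k}{\pi\ell_i(t)^2}.
\]

\begin{theorem}[Universal law]\label{thm:F}
Let $\Pi$ be a Poisson process of unit intensity in the plane. The limit
\[
F(\lambda)=\lim_{L\to\infty}L^{-2}\,\E\,\cN(\Pi\cap[0,L]^2,\lambda)
\]
exists uniformly in $\lambda\in\mathbb R$. It is the distribution function of
an absolutely continuous probability law on $(0,\infty)$, with
$\lambda F'(\lambda)\le2$ almost everywhere. Moreover,
\begin{equation}\label{eq:tails}
F(\lambda)\sim\frac\pi2\,\lambda^2\quad(\lambda\downarrow0),\qquad
1-F(\lambda)\sim\frac{\lambda^{-2/3}}{2(2\pi)^{1/3}}\quad(\lambda\to\infty).
\end{equation}
\end{theorem}

\begin{theorem}[Bulk of the FDM]\label{thm:main}
For every $\omega\in(0,1)$ there is $c=c(\omega)>0$ with the following
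property. Under~\eqref{eq:H}, for every initial condition, every
$t\ge N^{-1+\omega}$ and every integer $1\le k\le N^c$,
\begin{equation}\label{eq:main}
\E\sup_{\lambda}\biggl|\frac1N\cN(X(t),\lambda)
-\frac1N\sum_{i=1}^NF\Bigl(\lambda\sqrt{\hat\rho_i(t)}\Bigr)\biggr|
\le\frac{C}{\sqrt k}.
\end{equation}
The constant $C$ depends only on $T$, $\Gamma$ and $\omega$.
\end{theorem}

Both terms in~\eqref{eq:main} are computed from one snapshot of the matrix,
and no parameter is fitted. The supremum is invariant under rescaling of
$\lambda$, so the statement remains informative however strongly the bulk
contracts.

Section~\ref{sec:dyn} defines a partition of $\RP$ into $o(N)$ cells from the
positions at time $t$. Let $\rho_t$ be the corresponding histogram, normalized
to total mass $N$. For an integrable $\rho\ge0$ on $\RP$, put
\[
\Psi[\rho](\lambda)=\int_{\RP}\rho(x)\,F\bigl(\lambda\sqrt{\rho(x)}\bigr)\,dx.
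\]

\begin{corollary}[ERM null hypothesis]\label{cor:null}
(a) In the setting of Theorem~\ref{thm:main}, let $X'$ consist of $N$
conditionally independent samples from $\rho_t/N$, lifted to $S^2$ with any
signs. Then
\[
\E\sup_\lambda N^{-1}\bigl|\cN(X(t),\lambda)-\cN(X',\lambda)\bigr|
\le CN^{-c/2}.
\]
(b) Let $X'$ consist of $N$ independent samples from a fixed probability
density $f$ on $S^2$, and put $\tilde f(x)=f(x)+f(-x)$. Then
$N^{-1}\cN(X',\lambda/\sqrt N)\to\Psi[\tilde f](\lambda)$ uniformly in
$\lambda$, in probability.
\end{corollary}

\begin{corollary}[Information in the bulk]\label{cor:inverse}
In Theorem~\ref{thm:main}, let $N,k\to\infty$, with $t$ allowed to depend on
$N$. Suppose that, for some numbers $\bar\rho_N$, the empirical law of
$\hat\rho_i(t)/\bar\rho_N$ converges in probability to a probability law
$\varpi$ on $(0,\infty)$. Then the spectral distribution function of
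$-\sqrt{\bar\rho_N}\,M(t)$ converges in probability to
$F_\varpi(\lambda)=\int F(\lambda\sqrt v)\,\varpi(dv)$. The map
$\varpi\mapsto F_\varpi$ is injective, and
\[
\lim_{\lambda\downarrow0}\frac{F_\varpi(\lambda)}{\lambda^2}
=\frac\pi2\int v\,d\varpi,\qquad
\lim_{\lambda\to\infty}\lambda^{2/3}\bigl(1-F_\varpi(\lambda)\bigr)
=\frac1{2(2\pi)^{1/3}}\int v^{-1/3}\,d\varpi,
\]
where the integrals may be infinite.
\end{corollary}

Below, $C$ may change from line to line but never depends on $N$, $k$, $t$ or
the initial condition. We may assume that $N$ is large.

%======================================================================
\section{Locality of the eigenvalue count}
\label{sec:local}
%======================================================================

\paragraph{Interlacing.}
We use the following consequences of the min--max principle. Adding a point
increases $\cN(Y,\lambda)$ by $0$ or $1$. A symmetric perturbation of rank
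$m$, or restriction to a subspace of codimension $m$, changes a counting
function by at most $m$. A perturbation of norm $\xi$ moves each eigenvalue by
at most $\xi$.

\paragraph{Antipodal folding.}
We have $-M=G-\frac\pi2\mathbf 1\mathbf 1^T$ with
$G_{ij}=\arcsin(x_i\cdot x_j)$. Replacing any set of particles by their
antipodes conjugates $G$ by a diagonal sign matrix. It therefore changes
$\cN$ by at most one, and we may regard the particles as points of $\RP$.

\paragraph{Cells.}
The map $\varphi(z)=(z_1,z_2,1)/\sqrt{1+z\cdot z}$ on $[-1,1]^2$, together
with its two cyclic permutations, gives three charts that tile $\RP$. When
counting eigenvalues, we represent points of $\RP$ by their images in these
charts. A \emph{cell of side $h$} is the image $Q$ of a square of side $h$,
and its area is $|Q|\asymp h^2$. Its \emph{$\epsilon$-core} is the image of
the points at distance at least $\epsilon h$ from the boundary of the square.
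In the plane, cells are simply squares.

Although the distance kernel grows with separation, different cells contribute
almost additively to $\cN$. The proof uses the low-rank approximation that
underlies the fast multipole method~\cite{gr}.

\begin{lemma}[Decoupling]\label{lem:dec}
Take $m$ cells with disjoint interiors. In the plane, suppose that their union
has diameter at most $R$. In $\RP$, put $R=1$. Let $Y$ consist of $n$ points
in these cells, of which $n_\epsilon$ lie outside the $\epsilon$-cores. For
every integer $p\ge1$ and every $\lambda$,
\[
\sum_Q\cN(Y\cap Q,\lambda-\xi)-\mathrm{err}\ \le\ \cN(Y,\lambda)\ \le\
\sum_Q\cN(Y\cap Q,\lambda+\xi)+\mathrm{err},
\]
where $\xi=CnRe^{-p}$ and $\mathrm{err}=n_\epsilon+Cm\epsilon^{-2}p^2$.
\end{lemma}

\begin{proof}
By interlacing we may delete the $n_\epsilon$ points outside the cores.
Consider the spherical case. Let $\varphi(z_0)$ lie in the core of a cell of
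side $h$, and let $y$ lie in another cell. The real vectors
$v_\pm=\varphi(z_0)\pm y$ have length at least $\epsilon h/C$. For complex $z$
with $|z-z_0|\le c_0\epsilon h$ and $c_0$ small, the vector
$w=\varphi(z)-\varphi(z_0)$ satisfies $|w|\le|v_\pm|/4$. With the bilinear dot
product we still have $\varphi(z)\cdot\varphi(z)=1$, so
\[
2\operatorname{Re}\bigl(1\pm\varphi(z)\cdot y\bigr)
=\operatorname{Re}\,(v_\pm+w)\cdot(v_\pm+w)>0.
\]
Thus $z\mapsto\arccos(\varphi(z)\cdot y)$ is holomorphic and bounded by $C$
on this neighbourhood. In the plane the same estimate shows that
$\sqrt{(z-y)\cdot(z-y)}$ is holomorphic there and bounded by $CR$.

Divide each core into $O(\epsilon^{-2})$ squares of side much smaller than
$c_0\epsilon h$. On each square, Cauchy's estimates show that the Taylor
polynomial of degree less than $p$ approximates the distance to $y$ within
$CRe^{-p}$. The piecewise polynomials of this degree form a space of dimension
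at most $Cm\epsilon^{-2}p^2$ that does not depend on $y$.

Now replace the diagonal blocks of the distance matrix by zero. Each column of
the result is approximated by an element of that space, taken to vanish on the
column's own cell. After symmetrization, the off-diagonal part is therefore a
matrix of rank at most $Cm\epsilon^{-2}p^2$ plus a matrix of norm at most
$CnRe^{-p}$.
\end{proof}

%======================================================================
\section{The universal law and the BBS power laws}
\label{sec:F}
%======================================================================

\paragraph{A decomposition by range.}
We use a decomposition of the type found in~\cite{fl,hs}. Let $\psi\ge0$ be a
smooth, radially nonincreasing function on $\mathbb R^2$, supported in the
disc of radius $1/2$, with $\|\psi\|_2=1$. Then $g=\psi*\psi$ is positive
definite and radially nonincreasing. It vanishes for $|y|\ge1$ and satisfies
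$0\le1-g(y)\le C|y|^2$. By scaling, there is $c_g>0$ such that
\[
|y|=c_g\int_0^\infty\bigl(1-g(y/v)\bigr)\,dv.
\]
For a planar configuration $(y_i)$, define the nonnegative quadratic forms
\[
K_{\alpha,\beta}(u)=c_g\int_\alpha^\beta\sum_{i,j}u_iu_j\,
g\Bigl(\frac{y_i-y_j}{v}\Bigr)\,dv.
\]
When $\sum_iu_i=0$ we have
\begin{equation}\label{eq:range}
-\sum_{i,j}u_iu_j|y_i-y_j|=K_{0,\infty}(u).
\end{equation}
If the points are $\varrho$-separated, then
$K_{0,\varrho}(u)=c_g\varrho|u|^2$. Taking $\varrho=2\lambda/c_g$ and deleting
the points that are too close gives, for every $Y$ and $\lambda>0$,
\begin{equation}\label{eq:sep}
\cN(Y,\lambda)\le1+\#\{\text{points of $Y$ with a neighbour within }
2\lambda/c_g\}.
\end{equation}

\subsection{Existence and regularity}

Put $f_U(\lambda)=|U|^{-1}\E\,\cN(\Pi\cap U,\lambda)$, and write $f_L$ when
$U$ is a square of side $L$. For $\lambda>0$ and $s\ge1$,
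\begin{equation}\label{eq:reg}
f_L(\lambda)\le C\lambda^2+L^{-2},\qquad
0\le f_L(s\lambda)-f_L(\lambda)\le1-s^{-2}.
\end{equation}
The first bound follows from~\eqref{eq:sep}. For the second, centre $U$ at the
origin and use $\cN(Y,s\lambda)=\cN(Y/s,\lambda)$. The process
$(\Pi\cap U)/s$ is Poisson of intensity $s^2$ on $U/s$. It can be obtained
from a copy of $\Pi\cap U$ by deleting points and then adding, on average,
$(1-s^{-2})|U|$ points. Interlacing gives the bound.

Using the first bound for $\lambda\le\xi^{1/3}$ and the second otherwise, we
obtain
\begin{equation}\label{eq:holder}
f_L(\lambda+\xi)-f_L(\lambda)\le C\xi^{2/3}+L^{-2}
\qquad(\lambda\in\mathbb R,\ 0\le\xi\le1).
\end{equation}

Let $U$ be convex, with large area $R^2$ and perimeter at most $CR$. For
$l\in[R^{1/4},R^{1/2}]$, fill $U$ with grid squares of side $l$, leaving out
an area $O(Rl)$. Delete the points in that area and apply Lemma~\ref{lem:dec}
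with $\epsilon=l^{-1/2}$ and $p=\lceil8\log R\rceil$. If the number $n$ of
points is at most $R^3$, then $\xi\le CR^{-4}$. The other case contributes at
most $\E n^2/R^3=O(R)$ to the expected counts. With~\eqref{eq:holder}, this
gives
\begin{equation}\label{eq:compare}
\|f_U-f_l\|_\infty\le C\bigl(l/R+l^{-1/2}+p^2/l\bigr)\le Cl^{-1/2}.
\end{equation}
Along $L_j=2^{2^j}$, the functions $f_{L_j}$ thus converge uniformly to some
$F$, with $\|f_{L_j}-F\|_\infty\le CL_j^{-1/2}$. The interval
$[R^{1/4},R^{1/2}]$ contains some $L_j$, so
\begin{equation}\label{eq:rate}
\|f_U-F\|_\infty\le CR^{-1/8}.
\end{equation}
A uniform limit of probability distribution functions is again one. Moreover,
$F$ satisfies~\eqref{eq:reg} and~\eqref{eq:holder} without the term $L^{-2}$.
This proves Theorem~\ref{thm:F} except for~\eqref{eq:tails}.

\subsection{Small eigenvalues}

Fix $\epsilon\in(0,1)$, let $\lambda$ be small, and put
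$\varrho=\lambda^{2/3}$. Join two points of $\Pi\cap[0,L]^2$ when their
distance is at most $\varrho$. We let $L\to\infty$ first and count per unit
area. The mean number of connected triples is $O(\varrho^4)=o(\lambda^2)$. The
mean number of pairs at distance at most $s$ is $\pi s^2/2$.

The form $K_{0,\varrho}$ is block diagonal over the connected components. On a
single point it equals $c_g\varrho$. On a pair at distance $s$, the vector
$(1,1)$ has eigenvalue at least $c_g\varrho$. The dipole $(1,-1)$ has
eigenvalue
\[
\phi(s)=c_g\int_0^\varrho\bigl(1-g(s/v)\bigr)\,dv,\qquad
s-Cs^2/\varrho\le\phi(s)\le s,
\]
which is nondecreasing in $s$.

For the upper bound, delete all components with at least three points, and one
point from each remaining pair at distance at most $(1+\epsilon)\lambda$. On
what is left, every eigenvalue of $K_{0,\varrho}$ exceeds $\lambda$. By
\eqref{eq:range} and interlacing,
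$F(\lambda)\le\frac\pi2(1+\epsilon)^2\lambda^2+o(\lambda^2)$.

For the lower bound, suppose there are $m$ two-point components with distance
at most $(1-\epsilon)\lambda$, and consider the span of their dipoles. On this
space $K_{0,\varrho}\le(1-\epsilon)\lambda$. The nonnegative form
$K_{\varrho,\infty}$ has trace at most $Cm\lambda^2/\varrho$ there, so at most
$Cm\lambda^{1/3}/\epsilon$ of its eigenvalues exceed $\epsilon\lambda$. Hence
$\cN\ge m(1-C\lambda^{1/3}/\epsilon)$, and
$F(\lambda)\ge\frac\pi2(1-\epsilon)^2\lambda^2-o(\lambda^2)$. Letting
$\epsilon\to0$ proves the first formula in~\eqref{eq:tails}.

\subsection{Large eigenvalues}

Put $\lambda=s^3$ and $L=s^{20}$, and let $s\to\infty$. Let $n$ be the number
of points in $\Pi\cap[0,L]^2$. By a \emph{normalized} count or trace we mean
its expectation divided by $(L/s)^2$. By~\eqref{eq:rate},
$s^2(1-F(s^3))$ is, up to $o(1)$, the normalized number of eigenvalues
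of~\eqref{eq:range} above $s^3$. Fix small $\eta,\epsilon>0$ and split
\[
K_{0,\infty}=K_{0,\eta s}+K_{\eta s,s/\eta}+K_{s/\eta,\infty}.
\]

\paragraph{Intermediate range.}
This step is the high-density computation of~\cite{mpz,bordenave}. In units of
$s$, the points have intensity $s^2$. The matrix of $s^{-3}K_{\eta s,s/\eta}$
then has entries $s^{-2}g_\eta(y_i-y_j)$, where
$g_\eta(y)=c_g\int_\eta^{1/\eta}g(y/v)\,dv$ is smooth and compactly supported.
In the normalized trace of its $m$th power, terms with $j$ distinct indices
contribute $O(s^{2j-2m})$. The terms with $j=m$ converge to
\[
g_\eta^{*m}(0)=(2\pi)^{-2}\int\hat g_\eta(q)^m\,dq\qquad(m\ge1).
\]
Weight each eigenvalue by its own value. The resulting finite measures converge
weakly, because their moments converge to those of a compactly supported
measure. The level sets of the analytic function $\hat g_\eta$ are null.
Therefore, for each $\theta>0$, the normalized number of eigenvalues above
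$\theta$ tends to $(2\pi)^{-2}|\{\hat g_\eta>\theta\}|$.

Since $\hat g\ge0$, the function $\hat g_\eta$ increases as $\eta\downarrow0$
to a multiple of $|q|^{-3}$. The identity
$|y|=(2\pi)^{-1}\int(1-\cos q\cdot y)|q|^{-3}dq$ shows that the limit is
$2\pi|q|^{-3}$.

\paragraph{Short range.}
The trace of $K_{0,\eta s}$ is $c_g\eta sn$. The normalized number of its
eigenvalues above $\epsilon s^3$ is thus at most $C\eta/\epsilon$.

\paragraph{Long range.}
Take a grid of side $l=s\eta^{-1/4}$, and restrict to vectors whose sum over
each grid square is zero. The normalized codimension is $O(\eta^{1/2})$. Write
$g((y-y')/v)=\langle\psi_{v,y},\psi_{v,y'}\rangle$, where $\psi_{v,y}$ is the
$L^2$-normalized dilate of $\psi$ centred at $y$. Let $w_i$ be the centre of
the square containing $y_i$. On our subspace,
\[
K_{s/\eta,\infty}(u)=c_g\int_{s/\eta}^\infty
\Bigl\|\sum_iu_i(\psi_{v,y_i}-\psi_{v,w_i})\Bigr\|_2^2\,dv.
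\]
The right side is a nonnegative form on $\mathbb R^n$ with trace at most
$Cn\int_{s/\eta}^\infty(l/v)^2dv=Cns\eta^{1/2}$. The normalized number of its
eigenvalues above $\epsilon s^3$ is at most $C\eta^{1/2}/\epsilon$.

\paragraph{Conclusion.}
All three forms are nonnegative. By min--max, every limit point of
$s^2(1-F(s^3))$ lies between
\[
(2\pi)^{-2}|\{\hat g_\eta>1\}|\quad\text{and}\quad
(2\pi)^{-2}|\{\hat g_\eta>1-2\epsilon\}|+C\eta^{1/2}/\epsilon.
\]
Let $\eta\to0$ and then $\epsilon\to0$. Both bounds tend to
$(2\pi)^{-2}\pi(2\pi)^{2/3}=\frac12(2\pi)^{-1/3}$. This completes the proof of
Theorem~\ref{thm:F}. \qed

\subsection{One spherical cell}

\begin{lemma}\label{lem:cell}
Let $Y$ consist of $n$ independent uniform points in a cell $Q\subset\RP$ of
small side $h$. Then
\[
\E\sup_\lambda\Bigl|\cN(Y,\lambda)-nF\bigl(\lambda\sqrt{n/|Q|}\bigr)\Bigr|
\le Cn\,(n^{-1/32}+h^2).
\]
\end{lemma}

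\begin{proof}
First take $n$ uniform points in a planar convex set $U$ of area $n$ and
perimeter at most $C\sqrt n$. They can be turned into $\Pi\cap U$ by adding or
deleting at most $\sqrt n$ points on average. Moving one point changes $\cN$ by
at most one, so $\operatorname{Var}\cN\le n$ by the Efron--Stein inequality.
With~\eqref{eq:rate}, this gives
$\E|\cN(Y,\lambda)-nF(\lambda)|\le Cn^{15/16}$ for each $\lambda$. Apply this
at points where $F=j/J$, for $0<j<J=\lceil n^{1/32}\rceil$. By monotonicity,
the expected supremum is at most $n/J+CJn^{15/16}\le Cn^{31/32}$.

Now project $Q$ from the centre of the sphere onto the tangent plane at a point
of $Q$. The image is a convex quadrilateral of diameter $O(h)$ and area
$|Q|(1+O(h^2))$. The Jacobian is $1+O(h^2)$, so the projected points can be
made uniform by changing $O(nh^2)$ of them on average.

It remains to compare the two distances. By Crofton's formula, each distance
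is the measure of the set of great circles, or lines, that separate the two
points. Hence, for $\sum_iu_i=0$,
\[
-\sum_{i,j}u_iu_j\operatorname{dist}(y_i,y_j)
=2\int\Bigl(\sum_{i:\,y_i\in H}u_i\Bigr)^2\,d\nu(\partial H),
\]
where $H$ is either side of the circle or line $\partial H$. The projection
sends a great circle at distance $\theta$ from the point of tangency to a line
at distance $p=\tan\theta$, in the same direction $\alpha$. The two measures
are
\[
\tfrac12\cos\theta\,d\theta\,d\alpha=\tfrac12(1+p^2)^{-3/2}\,dp\,d\alpha
\qquad\text{and}\qquad\tfrac12\,dp\,d\alpha.
\]
Only lines that meet the quadrilateral contribute, and these have $p=O(h)$. The
two forms therefore agree up to a factor $1+O(h^2)$ on a subspace of
codimension one. The lemma follows by scaling and the bound
$\lambda F'(\lambda)\le2$.
\end{proof}

%======================================================================
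\section{Local uniformity under the frustrated dynamics}
\label{sec:dyn}
%======================================================================

\paragraph{An adaptive partition.}
Set
\[
\kappa=\min(\omega/5,\,1/200),\qquad a=N^\kappa,\qquad c=\kappa/16.
\]
Then $t\ge N^{-1+\omega}$ implies $t\ge2a^4/N$ for large $N$. Divide the three
charts into a grid of \emph{coarse} cells of side $h_1\asymp aN^{-1/2}$.
Subdivide each into $\lceil a^4\rceil^2$ \emph{fine} cells of side
$h_2\asymp a^{-3}N^{-1/2}$. A coarse cell is \emph{crowded} if it contains more
than $a^{10}$ particles at time $t$. The partition $\cQ$ consists of the
uncrowded coarse cells and the fine cells inside crowded ones. It always
satisfies
\begin{equation}\label{eq:cells}
\#\cQ\le CN/a^2+Ca^8N/a^{10}\le CN/a^2.
\end{equation}
The histogram $\rho_t$ equals $n_Q/|Q|$ on each $Q\in\cQ$, where $n_Q$ is the
number of particles in $Q$.

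The next proposition transfers estimates from independent uniform points to
the interacting system.

\begin{proposition}\label{prop:unif}
For every coarse or fine cell $Q$, let $D_Q\ge0$ be a measurable function of
finite configurations in $Q$, with $D_Q(\emptyset)=0$. Suppose that adding a
point changes $D_Q$ by at most $B$. Suppose also that its mean on $n$
independent uniform points is at most $\eta n$ whenever $n\ge a$. Then, for
$t\ge2a^4/N$,
\[
\E\sum_{Q\in\cQ}D_Q(X(t)\cap Q)\le CN(\eta+B/a).
\]
\end{proposition}

That independent motion leads to Poisson statistics goes back at least to
Dobrushin~\cite{dobrushin}. Short-time Brownian relaxation is also a standard
route to universality for Wigner matrices~\cite{esy}, and freezing coefficients
over a short interval is used in~\cite{fp} to obtain densities. What we need
here is to control the freezing for most of the $N$ particles at once.

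\subsection{Bounds on the force}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, zero on $[0,1/2]$ and one on
$[1,\infty)$. For $0<r\le1/2$, put $\ee_r=\chi(\td/r)\,\ee$ and
$b_i^r(X)=\sum_j\Phi_{ij}\ee_r(x_i,x_j)$. The first two bounds below hold for
every configuration, so the dependence of $X$ on $\Phi$ causes no difficulty.

\begin{lemma}\label{lem:force}
(a) For every $X$, $\ \sum_i|b_i^r(X)|^2\le CN^2\log^2(1/r)$.

(b) If $d(x_j,x_j')\le\delta_j$ for all $j$, then for every $\delta>0$,
\[
\sum_{i:\,\delta_i\le\delta}|b_i^r(X')-b_i^r(X)|^2
\le\frac{CN\log(1/r)}{r^2}\Bigl(N\delta^2+\sum_j\delta_j^2\Bigr).
\]

(c) For $s\ge N^{-2}$, $\ \E\sum_i|b_i(X(s))|^2\le CN^2\log^2N$.
\end{lemma}

\begin{proof}
On $S^2$, consider the Hilbert norm
$\|f\|_r^2=\log(1/r)\|f\|_{H^1}^2+r^2\|f\|_{H^2}^2$. It satisfies
$\|f\|_\infty\le C\|f\|_r$, a form of the Brezis--Gallouet
inequality~\cite{brezis}. Indeed, expand in spherical harmonics and use the
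addition theorem, Cauchy--Schwarz, and
\[
\sum_{j\ge0}\frac{2j+1}{(1+j)^2\log(1/r)+r^2(1+j)^4}\le C.
\]
The operator norm of $\Phi$ is the same on Hilbert-space-valued vectors.
Consequently, for any functions $f_j$,
\begin{equation}\label{eq:sup}
\sum_i\sup_x\Bigl|\sum_j\Phi_{ij}f_j(x)\Bigr|^2\le CN\sum_j\|f_j\|_r^2.
\end{equation}
Since $|P(x)y|=\sin\td(x,y)$, the derivatives of $\ee_r$ of order $m\le3$ are
bounded by $C(\td+r)^{-m}$. Integration gives
\[
\|\ee_r(\cdot,y)\|_r^2\le C\log^2(1/r),\qquad
\|\partial\ee_r(\cdot,y)\|_r^2\le Cr^{-2}\log(1/r),
\]
where $\partial$ is a rotation generator acting on either variable. The first
bound and~\eqref{eq:sup} prove (a).

For (b), put $V_i=\sum_j\Phi_{ij}\ee_r(\cdot,x_j)$ and write
\[
b_i^r(X')-b_i^r(X)=\sum_j\Phi_{ij}\bigl[\ee_r(x_i',x_j')-\ee_r(x_i',x_j)\bigr]
+\bigl[V_i(x_i')-V_i(x_i)\bigr].
\]
Apply~\eqref{eq:sup} to the first term with
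$f_j=\ee_r(\cdot,x_j')-\ee_r(\cdot,x_j)$, for which
$\|f_j\|_r^2\le C\delta_j^2r^{-2}\log(1/r)$. The second term is at most
$\delta\sup|\nabla V_i|$. Apply~\eqref{eq:sup} to it with
$f_j=\partial\ee_r(\cdot,x_j)$.

For (c), note that $|b_i|\le\sqrt N\|\Phi\|_{\rm op}\le\Gamma N$. Fix $i\ne j$
and remove the drifts of these two particles on $[s-N^{-2},s]$ by Girsanov's
theorem. The density of the original law with respect to the new one has second
moment at most $e^{\Gamma^2/T}$. Under the new law, the two endpoints are
conditionally independent, with heat-kernel densities bounded by $CN^2$.
Cauchy--Schwarz gives $\mathbb P(\td(x_i(s),x_j(s))\le r)\le CNr$. With
$r=N^{-6}$, we therefore have $b=b^r$ outside an event of probability
$CN^{-3}$. Use (a) there, and $\sum_i|b_i|^2\le\Gamma^2N^3$ on the exceptional
event.
\end{proof}

\subsection{Freezing the force}

Given a grid, call a random family $(y_i)_{i\in I}$ \emph{cellwise uniform} if,
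conditionally on $I$ and on the cell of each point, the points are independent
and uniform in their cells. We use Marton's inequality~\cite{marton}: if
$\nu$ is a product probability law on $n$ coordinates and $\mu$ has relative
entropy $H$ with respect to $\nu$, then $\mu$ and $\nu$ can be coupled so that
the expected number of unequal coordinates is at most $\sqrt{nH/2}$.

\begin{lemma}\label{lem:freeze}
Fix a grid of side $h$ and a time $t_0=t-\tau\ge0$. Let the index set $I$ and
the antisymmetric $3\times3$ matrices $\Omega_i$ be
$\mathcal F_{t_0}$-measurable, and put
\[
S_i=\int_{t_0}^t|b_i(X(s))-\Omega_ix_i(s)|^2\,ds.
\]
On an extension of the probability space there is a cellwise uniform family
$(y_i)_{i\in I}$ in $\RP$ such that
\[
\E\,\#\{i\in I:y_i\ne\pm x_i(t)\}\le
\E\,\#\{i\in I:S_i>a^{-2}\}+CN\bigl(a^{-1}+h/\sqrt\tau\bigr).
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{t_0}$. Let $\theta_i$ be the first time at which the
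running integral defining $S_i$ exceeds $a^{-2}$. For $i\in I$, set
\[
d\tilde W_i=dW_i+(2T)^{-1/2}(b_i-\Omega_ix_i)\mathbf 1_{\{s<\theta_i\}}\,ds,
\]
and solve
\[
d\tilde x_i=\Omega_i\tilde x_i\,ds+\sqrt{2T}\,P(\tilde x_i)\circ d\tilde W_i,
\qquad\tilde x_i(t_0)=x_i(t_0).
\]
The coefficients are smooth, and $b_i-\Omega_ix_i$ is tangent at $x_i$.
Pathwise uniqueness gives $\tilde x_i=x_i$ up to $\theta_i$. In particular,
$\tilde x_i(t)=x_i(t)$ whenever $S_i\le a^{-2}$.

By Girsanov's theorem, the $\tilde W_i$ are independent Brownian motions under
an equivalent law. The relative entropy of the original law with respect to
it is at most $Na^{-2}/(4T)$. Under the new law the $\tilde x_i(t)$ are
independent. Rotations commute with the Laplacian, so $\tilde x_i(t)$ has as
its density $p_i$ the heat kernel at time $T\tau$ centred at
$e^{\tau\Omega_i}x_i(t_0)$. By Marton's inequality, under the original law we
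can turn the $\tilde x_i(t)$ into independent points with these densities by
changing at most $CN/a$ of them on average.

The Li--Yau inequality~\cite{ly} on $S^2$ states that the heat kernel $p$ at
time $s$ satisfies $|\nabla\log p|^2-\partial_s\log p\le1/s$. Integrating
against $p$ and applying Cauchy--Schwarz gives
$\int|\nabla p_i|\le(T\tau)^{-1/2}$. Folding onto $\RP$ preserves this bound.
By the $L^1$ Poincar\'e inequality on each cell, the folded density is within
$Ch/\sqrt\tau$ in $L^1$ of its cellwise average. An independent maximal
coupling for each $i$ now produces the $y_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unif}}

Let $Y$ be a cellwise uniform family of at most $N$ points for one of the two
grids. Let $\mathcal S$ be any random collection of at most $CN/a^2$ cells of
that grid, possibly dependent on $Y$. A cell with fewer than $a$ points has
$D_Q\le Ba$. Therefore
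\begin{equation}\label{eq:ref}
\E\sum_{Q\in\mathcal S}D_Q(Y\cap Q)
\le\frac{CBN}a+\E\sum_{Q:\,\#(Y\cap Q)\ge a}D_Q(Y\cap Q)
\le\frac{CBN}a+\eta N.
\end{equation}
Moving one point changes such a sum by at most $2B$. In view
of~\eqref{eq:cells}, it suffices to find, for each grid separately, a cellwise
uniform family that differs from $X(t)$ by $O(N/a)$ points on average within
the cells of $\cQ$ belonging to that grid.

\paragraph{Fine cells.}
Apply Lemma~\ref{lem:freeze} to all particles, with $\Omega_i=0$, $h=h_2$ and
$\tau=a^{-4}/N$. Lemma~\ref{lem:force}(c) gives
$\E\sum_iS_i\le CNa^{-4}\log^2N$. By Markov's inequality, at most $CN/a$
particles on average have $S_i>a^{-2}$. Since $h_2/\sqrt\tau\le C/a$, this
gives the required family.

\paragraph{Coarse cells: displacements.}
Now put
\[
\tau=a^4/N,\qquad t_0=t-\tau,\qquad\delta=a^5N^{-1/2},\qquad r=a^9N^{-1/2},
\]
and let $\delta_i=\sup_{t_0\le s\le t}d(x_i(s),x_i(t_0))$. The It\^o form
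of~\eqref{eq:sde} is $dx_i=(b_i-2Tx_i)\,ds+\sqrt{2T}P(x_i)\,dW_i$. Doob's
inequality and Lemma~\ref{lem:force}(c) give
\begin{equation}\label{eq:disp}
\E\sum_i\delta_i^2\le C(N\tau+\tau^2N^2\log^2N)\le Ca^9,\qquad
\E\,\#\{i:\delta_i>\delta\}\le CN/a.
\end{equation}
Let $I$ be the set of particles that, at time $t_0$, have at most $a^{27}$
particles (including themselves) within $\td$-distance $4r$.

\paragraph{Particles outside $I$ rarely end in uncrowded cells.}
Among the positions $x_i(t_0)$ with $i\notin I$, choose a maximal set with
mutual $\td$-distances greater than $8r$. The balls of radius $4r$ around these
positions are disjoint, so there are at most $N/a^{27}$ of them. Every
$i\notin I$ with $\delta_i\le\delta$ ends within $9r$ of a chosen position. A
ball of radius $9r$ meets at most $C(r/h_1)^2\le Ca^{16}$ coarse cells, and an
uncrowded cell holds at most $a^{10}$ particles. So at most $CN/a$ of these
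particles end in uncrowded cells. By~\eqref{eq:disp}, the particles with
$\delta_i>\delta$ add at most $CN/a$ on average.

\paragraph{Particles in $I$ rarely have many close neighbours.}
For $i\in I$, let
\[
m_i=\#\{j:\td(x_i(t_0),x_j(t_0))\le2r+\delta_j\}.
\]
At time $t_0$, any ball of radius $2r$ contains at most $a^{27}$ particles of
$I$. A ball of radius $2r+\delta_j$ is covered by $C(1+\delta_j^2/r^2)$ such
balls. Summing over $j$ and using~\eqref{eq:disp} gives
$\E\sum_{i\in I}m_i\le Ca^{27}N$. Call $i\in I$ \emph{good} if
$\delta_i\le\delta$ and $m_i\le a^{28}$. On average, all but $CN/a$ members of
$I$ are good.

\paragraph{The force on good particles is nearly frozen.}
Write $b_i(s)=b_i(X(s))$, and choose
$\Omega_i=b_i(t_0)x_i(t_0)^T-x_i(t_0)b_i(t_0)^T$. Then
$\Omega_ix_i(t_0)=b_i(t_0)$ and $\|\Omega_i\|_{\rm op}=|b_i(t_0)|$. Decompose
\[
b_i(s)-\Omega_ix_i(s)=\bigl[b_i^r(s)-b_i^r(t_0)\bigr]
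+\bigl[(b_i-b_i^r)(s)-(b_i-b_i^r)(t_0)\bigr]
-\Omega_i\bigl[x_i(s)-x_i(t_0)\bigr].
\]
We bound the contribution of each term to $\E\sum_{i\ \rm good}S_i$.
\begin{itemize}
\item By Lemma~\ref{lem:force}(b) and~\eqref{eq:disp}, the first term
contributes at most $C\tau Nr^{-2}a^{10}\log N=CNa^{-4}\log N$.
\item Every particle that comes within $\td$-distance $r$ of a good particle
$i$ is counted in $m_i$. Thus $|b_i-b_i^r|\le\Gamma N^{1/4}a^{28}$ throughout
the window. The second term contributes at most
$CN\cdot a^{60}N^{-1/2}\le CNa^{-4}$, because $N\ge a^{200}$.
\item By Lemma~\ref{lem:force}(c), the third term contributes at most
$C\tau\delta^2N^2\log^2N=Ca^{14}\log^2N\le CNa^{-4}$.
\end{itemize}
Markov's inequality now gives $\E\,\#\{i\in I:S_i>a^{-2}\}\le CN/a$. Since
$h_1/\sqrt\tau\le C/a$, Lemma~\ref{lem:freeze} supplies a cellwise uniform
family that differs from $(x_i(t))_{i\in I}$ in at most $CN/a$ points on
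average. The particles outside $I$ were already shown to contribute at most
$CN/a$ points to the uncrowded cells. This proves the proposition. \qed

%======================================================================
\section{Bulk shape and the ERM null hypothesis}
\label{sec:proof}
%======================================================================

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{From the spectrum to the histogram.}
For a configuration $Y$ of $n$ points in a cell $Q$, define
\[
D_Q(Y)=\sup_\lambda\Bigl|\cN(Y,\lambda)-nF\bigl(\lambda\sqrt{n/|Q|}\bigr)\Bigr|
+\#\{\text{points of $Y$ outside the $a^{-1/2}$-core}\}.
\]
Since $\lambda F'(\lambda)\le2$, the map
$\rho\mapsto\rho F(\lambda\sqrt\rho)$ is $2$-Lipschitz, uniformly in
$\lambda$. Together with interlacing, this shows that adding a point changes
$D_Q$ by at most $4$. It also shows that
\begin{equation}\label{eq:lip}
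\|\Psi[\rho]-\Psi[\rho']\|_\infty\le2\|\rho-\rho'\|_{L^1}.
\end{equation}
By Lemma~\ref{lem:cell}, $D_Q$ satisfies the hypothesis of
Proposition~\ref{prop:unif} with $\eta=Ca^{-1/32}$.

Fold the configuration and apply Lemma~\ref{lem:dec} to $\cQ$, with
$\epsilon=a^{-1/2}$ and $p=\lceil10\log N\rceil$. Then $\xi\le CN^{-9}$, while
$n_Q/|Q|\le CN^3$. By~\eqref{eq:holder} for $F$, shifting $\lambda$ by $\xi$
changes $\Psi[\rho_t](\lambda)$ by $O(N^{-4})$. Using~\eqref{eq:cells}, we
obtain the deterministic inequality
\begin{equation}\label{eq:det}
\|\cN(X(t),\cdot)-\Psi[\rho_t]\|_\infty
\le\sum_{Q\in\cQ}D_Q(X(t)\cap Q)+CNa^{-1}\log^2N.
\end{equation}
Proposition~\ref{prop:unif} now yields
\begin{equation}\label{eq:hist}
\E\,\|\cN(X(t),\cdot)-\Psi[\rho_t]\|_\infty\le CNa^{-1/32}=CN^{1-c/2}.
\end{equation}

\paragraph{From the histogram to nearest neighbours.}
For $y\in Y\subset Q$, let $\ell_y$ be the distance to its $k$th nearest
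neighbour in $Y$, with $\ell_y=\infty$ if $n\le k$. Put
\[
e_y=\min\Bigl(1,\Bigl|\log\frac{\pi\ell_y^2\,n}{k|Q|}\Bigr|\Bigr)
\quad\text{if }0<\ell_y<\operatorname{dist}(y,\partial Q),
\]
and $e_y=1$ otherwise. Set $D_Q'(Y)=\sum_ye_y$. When the displayed condition
holds, $\ell_y$ is also the $k$th neighbour distance in the full folded
configuration. Since $\lambda F'(\lambda)\le2$,
\begin{equation}\label{eq:knn}
\sup_\lambda\Bigl|\Psi[\rho_t](\lambda)
-\sum_iF\bigl(\lambda\sqrt{\hat\rho_i(t)}\bigr)\Bigr|
\le\sum_{Q\in\cQ}D_Q'(X(t)\cap Q).
\end{equation}

Adding a point $w$ changes at most $6k$ of the radii $\ell_y$, by Stone's cone
argument~\cite{stone}. To see this, divide the directions at $w$ into six
sectors of angle $\pi/3$. The exponential map of the sphere is $1$-Lipschitz.
So if $y,y'$ lie in the same sector and $d(w,y')\le d(w,y)$, then
$d(y,y')\le d(y,w)$. Only the $k$ points of each sector closest to $w$ can
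therefore be affected. The change in $n$ alters each remaining $e_y$ by at most
$1/n$. Hence we may take $B=6k+2$.

Next take $n\ge a$ independent uniform points, and recall that $k\le a^{1/16}$.
Given $y$, the fraction $\beta$ of the area of $Q$ within distance $\ell_y$ of
$y$ has the $\mathrm{Beta}(k,n-k)$ distribution. Thus $\zeta=n\beta/k$
satisfies $\E|\zeta-1|\le k^{-1/2}$. Suppose that $|\zeta-1|\le1/2$ and that
$y$ is farther than $Ch\sqrt{k/n}$ from $\partial Q$, where $h$ is the side of
$Q$. Then the ball of radius $\ell_y$ lies inside $Q$ and has area
$\pi\ell_y^2(1+O(h^2))$, so $e_y\le C|\zeta-1|+Ch^2$. It follows that
\[
\E\,e_y\le C\bigl(k^{-1/2}+\sqrt{k/n}+h^2\bigr)\le Ck^{-1/2}.
\]
By Proposition~\ref{prop:unif}, the expectation of~\eqref{eq:knn} is at most
$CN(k^{-1/2}+k/a)\le CNk^{-1/2}$. Adding~\eqref{eq:hist} and using
$N^{-c/2}\le k^{-1/2}$ proves~\eqref{eq:main}. \qed

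\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:null}]
The proof of~\eqref{eq:det} applies to any configuration and any partition into
at most $CN/a^2$ coarse or fine cells. For (a), condition on $X(t)$ and apply it
to $X'$ and $\cQ$. The sample is cellwise uniform, so the argument
of~\eqref{eq:ref} bounds the expected right side by $CN^{1-c/2}$. The histogram
$\rho'$ of the sample satisfies
\[
\E\|\rho'-\rho_t\|_{L^1}\le\sum_Q\sqrt{n_Q}\le\sqrt{N\,\#\cQ}\le CN/a.
\]
Now use~\eqref{eq:lip} and~\eqref{eq:hist}.

For (b), the averages of $\tilde f$ over the coarse cells converge to $\tilde f$
in $L^1$. Sampling from them instead changes $o(N)$ points on average. Apply the
same argument to the coarse grid, and use
$\Psi[N\tilde f](\lambda/\sqrt N)=N\Psi[\tilde f](\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Convergence follows from~\eqref{eq:main}, because $F$ is bounded and continuous.
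The functions $\lambda^{-2}F(\lambda)$ and $\lambda^{2/3}(1-F(\lambda))$ are
bounded on $(0,\infty)$. The two limits therefore follow from~\eqref{eq:tails}
by dominated convergence, or by Fatou's lemma when the integral is infinite.

If $Z\sim F$ and $V\sim\varpi$ are independent, then $F_\varpi$ is the
distribution function of $Z/\sqrt V$. By~\eqref{eq:tails}, $\log Z$ has
exponential tails. Its characteristic function is thus analytic near the real
axis and has only isolated real zeros. Dividing by it recovers the
characteristic function of $-\frac12\log V$ on a dense set, and hence
everywhere.
\end{proof}

%======================================================================
\section{Discussion}
\label{sec:disc}
%======================================================================

\paragraph{(1) Which density defines the null hypothesis.}
The null ensemble in~\cite{fdm} uses a density averaged over the disorder after
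aligning the rings. Our results use the density of the individual realization,
folded onto $\RP$. By~\eqref{eq:lip} and~\eqref{eq:hist}, the histogram
$\rho_t$ can be replaced in $\Psi$ by any density within $o(N)$ of it in $L^1$,
up to rotation. We do not prove that the aligned disorder average has this
property. Theorem~\ref{thm:main} holds whether or not it does.

\paragraph{(2) Ring formation and the tail exponent.}
Suppose the local densities follow an azimuthally uniform Gaussian band of
small width $\sigma_\theta$ around a great circle. The folded density at
latitude $\theta$ is then approximately
$N\gamma(\theta/\sigma_\theta)/(\pi\sigma_\theta)$, where $\gamma$ is the
standard normal density. In the thin-band limit, $\varpi$ is the law of
$\gamma(Z)$ for a standard normal $Z$, and
$\int v^{-1/3}d\varpi=\int\gamma^{2/3}<\infty$. By
Corollary~\ref{cor:inverse}, the integrated tail exponent remains $2/3$. This
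corresponds to the density exponent $\alpha=5/3$ that~\cite{fdm} observes
after ring formation.

The scale does change. Relative to the uniform sphere, the geometric mean of
the limit law contracts by the factor $(2/(\pi e\sigma_\theta^2))^{1/4}$. At
the reported width $\sigma_\theta=3.9^\circ$ this is about $2.7$, and
\cite{fdm} reports factors of $2.6$ and about $3$ for two other measures of the
bulk scale. This comparison is only illustrative, since our exponent $c$ is far
too small to give an error bound at $N=400$.

\paragraph{(3) The waiting time is necessary.}
Take $\Phi=0$ and start from $N/2$ coincident pairs, with different pairs
separated in $\RP$ by at least a constant times $N^{-1/2}$. At a time
$t=o(1/N)$, the nonnegative form $-M$ on the span of the pair dipoles has
expected trace $O(N\sqrt t)$. Hence at least $(\frac12-o(1))N$ eigenvalues are
$o(N^{-1/2})$. For $k\ge2$ the values $\hat\rho_i/N$ remain tight, so the
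mixture in~\eqref{eq:main} gives vanishing mass to that range. The threshold
$N^{-1+\omega}$ therefore cannot be replaced by $o(1/N)$.

%======================================================================
\section{Summary and outlook}
\label{sec:summary}
%======================================================================

\paragraph{Brief recap.}
After a time $N^{-1+\omega}$, the FDM bulk is a scale mixture of the planar
Poisson law $F$. The couplings, the temperature and the history enter only
through the distribution of the folded local density, and the limiting bulk
determines that distribution.

\paragraph{Future directions.}
Our estimates concern fractions of the spectrum. They do not resolve the few
largest multiplets or the spacings between adjacent eigenvalues, so they
neither confirm nor exclude the small-spacing residual reported in~\cite{fdm}.
They also leave ring formation itself unproved. Other open questions are the
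optimal rate in~\eqref{eq:main}, an explicit description of $F$ between its
tails, and the extension to higher-dimensional spheres. In higher dimensions,
neighbouring particles take longer to mix, so the force would have to be
controlled over a longer window.

\end{document}
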